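\documentclass[11pt]{article}
\usepackage{times,fullpage,amssymb,amsmath,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ohat}{\widehat{O}}
\newcommand{\DD}{\widehat{D}}
\newcommand{\len}{\operatorname{len}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{operation}{Operation}

\title{Shaving More Than Two Logs for Fr\'echet Distance\\ When Paths Coalesce}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan and Hair recently computed the Fr\'echet distance between two $n$-vertex curves in
constant dimension in about $n^2/\log^2 n$ time. The four Russians method stops at the same
bound for edit distance and longest common subsequence (LCS). We ask which inputs make it
stop there. For any constant $C$, and up to $\log\log n$ factors, we obtain the following
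deterministic bounds.
\begin{enumerate}
\item The discrete and the continuous Fr\'echet decision problem take
$n^2/\log^C n+\Lambda/\log n$ time. Here $\Lambda$ counts how often long reachable and long
unreachable free paths alternate. In particular, the time is $n^2/\log^3 n$ if, once in about
every $\log n$ vertices, one curve has a vertex whose ball cuts $O(n/\log n)$ pieces out of
the other curve.
\item The exact discrete Fr\'echet distance takes $n^2/\log^C n+M/\log^2 n$ time, where $M$ is
the number of vertex pairs that are within this distance.
\item Edit distance and LCS take $n^2/\log^C n+\Gamma/\log n$ time, where $\Gamma$ counts the
long branches of a shortest-path tree of the alignment grid.
\end{enumerate}
These bounds never exceed $n^2/\log^2 n$ by more than $\log\log n$ factors.
We do not improve the worst-case bound.
\end{abstract}

\section{Introduction}

Let $P=\langle p_0,\ldots,p_n\rangle$ and $Q=\langle q_0,\ldots,q_n\rangle$ be polygonal curves in
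$\R^d$, for constant $d$, parametrized over $[0,n]$ by linear interpolation.
Given $r$, a point $(x,y)\in[0,n]^2$ is \emph{free} if $\|P(x)-Q(y)\|\le r$.
In the continuous problem, a \emph{free path} is an $xy$-monotone curve of free points.
In the discrete problem only integer points are considered, and a free path is a sequence of
free points with steps $(1,0)$, $(0,1)$ and $(1,1)$. A point is \emph{reachable} if a free path
leads to it from $(0,0)$. The \emph{decision problem} asks whether $(n,n)$ is reachable, and the
\emph{Fr\'echet distance} $r^*$ is the least $r$ for which it is.

\paragraph{Previous Results.}
We use the model of~\cite{CH}: a real RAM with constant-degree predicates on the input, and with
the usual operations and table lookups on $(\log n)$-bit integers.
The notation $\Ohat$ suppresses powers of $\log\log n$.
\begin{itemize}
\item Dynamic programming (DP) decides both problems in $O(n^2)$ time; the continuous DP is due
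to Alt and Godau~\cite{AG}. Logarithmic factors were saved by Agarwal, Ben Avraham, Kaplan and
Sharir~\cite{AAKS}, by Buchin, Buchin, Meulemans and Mulzer~\cite{BBMM}, and by Cheng and
Huang~\cite{ChengH}. Chan and Hair~\cite{CH} reached $\Ohat(n^2/\log^2n)$ for decision and
optimization, in both the discrete and the continuous case.
\item For edit distance and LCS, the same bound goes back to Masek and Paterson~\cite{MP};
see~\cite{Grab} for large alphabets.
\item Input-sensitive algorithms spend time roughly proportional to the size of the relevant free
space~\cite{DHW} or, for LCS, to the number of matching pairs~\cite{HS}. They overtake the bounds
above only when this size is below $n^2/\log^2n$.
\end{itemize}

\paragraph{Why a Third Log?}
A strongly subquadratic algorithm would refute the Orthogonal Vectors Hypothesis~\cite{Bring},
and saving enough logarithms would give new circuit lower bounds~\cite{AHWW}.
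Abboud and Bringmann~\cite{AB} showed that $O(n^2/\log^{7+\eps}n)$ time for discrete Fr\'echet
distance already gives a new Formula-SAT algorithm. This leaves room between two logs and seven.
Chan and Hair regard two as the natural limit of present methods, by analogy with LCS, edit
distance and 3SUM. The last of these now has a strongly subquadratic algorithm~\cite{AV}.

The source of the exponent two is easy to name. A table lookup advances the DP by about $\log n$
rows, and it reads and writes about $\log n$ entries of a row. To do better with lookups, one has
to avoid writing the intermediate rows down. We show that this is possible unless the
input has a specific structure.

\paragraph{New Results.}
Fix a constant $C\ge1$ and let $b=\lfloor\eps\log n/\log\log n\rfloor$, where $\eps>0$ is small
enough in terms of $C$ and $d$. \emph{Row $j$} is the set of points of height $j$, and it is a
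\emph{checkpoint} if $b$ divides $j$. A point of a checkpoint row $j\ge b$ is \emph{supported} if
some free path leads to it from row $j-b+1$. Let $\Lambda_j$ be the largest $k$ such that row $j$
contains $k+1$ supported points that, from left to right, alternate between reachable and
unreachable (and $0$ if nothing is supported). Put $\Lambda=\sum_j\Lambda_j$. Thus $\Lambda$
disregards every gap in the reachable set that the last $b$ rows can explain.
Always $\Lambda=O(n^2/b)$.

The parameter $\Lambda$ is bounded by simple geometric quantities. Consider the closed ball of radius $r$ around
$q_j$. Let $\chi_j(r)$ be the number of maximal subcurves of $P$ in this ball; in the discrete
problem, count maximal runs of consecutive vertices. Let $\mu_j(r)$ be the number of vertices of
$P$ in the ball. Summing over the checkpoints $j\ge b$, define
\[
 \chi(r)=\sum_j\ \min_{j-b<j'\le j}\chi_{j'}(r),
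 \qquad
 \mu(r)=\sum_j\ \min_{j-b<j'\le j}\mu_{j'}(r).
\]
We prove the following. None of the algorithms is told the value of its parameter.
\begin{itemize}
\item Both decision problems take $\Ohat(n^2/\log^Cn+\Lambda/\log n)$ time
(Theorems~\ref{thm:disc} and~\ref{thm:cont}), and $\Lambda\le2\chi(r)$ (Lemma~\ref{lem:chi}).
Three logs are therefore shaved as soon as one vertex in each group of $b$ has
$\chi_j(r)=O(n/\log n)$. The other vertices are arbitrary, so the boundary of the free space may
have quadratic complexity.
\item The exact discrete distance takes $\Ohat(n^2/\log^Cn+\mu(r^*)/\log n)$ time
(Theorem~\ref{thm:exact}). If $M$ vertex pairs are within distance $r^*$, then $\mu(r^*)\le M/b$.
So the two logs can be shaved from $M$ rather than from $n^2$.
\item Edit distance and LCS satisfy a corresponding bound (Theorem~\ref{thm:edit}).
\end{itemize}
This falls short of the main open question, a third log in the worst case.
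There are inputs with $\Lambda=\Theta(n^2/b)$, and on them we gain nothing
(Section~\ref{sec:limits}).

\paragraph{Techniques.}
We store a checkpoint row as a list of \emph{seeds}: artificial sources, placed $b$ rows earlier,
from which the DP reproduces the row exactly. Paths that merge or die within $b$ rows need no seeds
of their own. One lookup handles about $b$ seeds, however many columns they span, so the time
depends on the number of seeds and hardly on the length of the row.
Planarity bounds the number of seeds by $\Lambda$. In the continuous problem a seed also carries
a real coordinate, which may have been created many rows earlier. We rank these coordinates
about $b$ at a time, using very wide blocks and point location for pairs of vertices of $Q$.

Slabs and arrangements, the encoding of door orders, and the division into good and bad blocks
are taken from~\cite{CH} and its predecessors~\cite{AAKS,BBMM}. The crossing-path argument
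appears in~\cite{AG}. Sparse versions of the four Russians method are known for graph
problems~\cite{Chan12,BVW}. The fact that merging paths let a DP forget its past is familiar from
Viterbi decoding~\cite{Forney}, and it has been used to parallelize alignment~\cite{MMM}.

We rely on three standard facts.
\begin{itemize}
\item \emph{Point location}~\cite{CEGS}: $m$ semi-algebraic sets of constant complexity in constant
dimension have $m^{O(1)}$ membership patterns. After $m^{O(1)}$ preprocessing, the index of the
pattern of a query point can be found in $O(\log m)$ time.
\item \emph{Sign patterns}~\cite{PR}: $m$ polynomials of constant degree in $k$ variables have
$(O(m))^k$ sign patterns.
\item \emph{Distance selection} (see~\cite[Section~2]{CH} and~\cite{AASS}): the distance
$\|p_i-q_j\|$ of a given rank can be found in $O(n^{2-\delta})$ time, for some $\delta=\delta(d)>0$.
\end{itemize}

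\section{DP with Seeds}\label{sec:seeds}

We consider a recurrence over a totally ordered set with largest element $\infty$:
\begin{equation}\label{eq:dp}
 D_{i,j}=\min\bigl\{\varphi^1_{i,j}(D_{i-1,j}),\ \varphi^2_{i,j}(D_{i,j-1}),\
 \varphi^3_{i,j}(D_{i-1,j-1})\bigr\}\qquad(1\le i,j\le n).
\end{equation}
Each map $\varphi$ is nondecreasing and fixes $\infty$. Row $0$ and column $0$ are given.
We call the $D_{i,j}$ the \emph{true} values.

Let $B=\Theta(\log^{C+2}n)$ be a multiple of $b$, and let $W=B^3$. We may assume that $n$ is large,
so that $b\ge4$. A \emph{slab} is a rectangle $[I_0,I_0+W]\times[0,n]$ with $W\mid I_0$.
A \emph{block} is a rectangle $[I_0,I_0+W]\times[J_0,J_0+B]$ in a slab, with $B\mid J_0$.
We process the slabs from left to right and the blocks of a slab from bottom to top.
To \emph{process} a block is to compute the true values on its top and right sides from those on
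its bottom and left sides. Rows and columns left over at the end are handled by the ordinary DP in
$O(nW)$ time. Spending $O(Wb)$ time on every block costs $O(n^2b/B)=O(n^2/\log^{C+1}n)$ in total.

A block is \emph{encoded} if its values have been renamed, preserving order, by $O(\log B)$-bit
names, and each of its rows has an $O(\log B)$-bit \emph{type}. We require that the maps
$\varphi_{i,j}$, acting on names, can be computed in $W^{O(1)}$ time from the slab, the column $i$
and the type of row $j$.

\paragraph{Seeds.}
Fix an encoded block and a checkpoint $j\in[J_0,J_0+B)$. A \emph{window} is a range of columns
$(x,y]$ with $I_0\le x<y\le I_0+W$. A \emph{seed} is a triple $(u,u',s)$, consisting of an
interval $[u,u']$ of columns and a value $s$. A \emph{seed list} consists of seeds with disjoint
intervals, sorted from left to right. It defines a function $g$ that equals $s$ on the interval
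of each seed and $\infty$ elsewhere.

To \emph{replay} a list on the window $(x,y]$ at row $j$, put the true values on column $x$ in rows
$j,\ldots,j+b$. Put $g$ on row $j$ in the columns $(x,y]$, and evaluate~\eqref{eq:dp} on
$(x,y]\times(j,j+b]$. A list of seeds inside the window is \emph{faithful} if its replay has the
true values on row $j+b$, and also on column $y$ in rows $j,\ldots,j+b$. The other values of the
replay may be wrong, in either direction.

Faithful lists for $(x,y]$ and $(y,z]$ concatenate to a faithful list for $(x,z]$, because the
first replay supplies the true column $y$ to the second.

\begin{lemma}\label{lem:engine}
Suppose that an encoded block admits weights $w_j(i)\in[0,1]$ such that, at every checkpoint
$j\in[J_0,J_0+B)$, every window $(x,y]$ has a faithful list with at most
\begin{equation}\label{eq:window}
 b+1+\sum_{x<i\le y}w_j(i)
\end{equation}
seeds. Let $w$ be the total weight in the block. After $O(\sqrt n)$ preprocessing per slab, the
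block can be processed in $O(Wb+w/b)$ time. The algorithm does not use the weights.
\end{lemma}

\begin{proof}
For each checkpoint $j\in[J_0,J_0+B)$ we compute a list $L_j$ that is faithful at row $j$ for the
whole width of the block. Lists are stored in packed form, so $O(b)$ consecutive seeds can be read
or appended in constant time. The list $L_{J_0}$ has one seed per column, holding the true value.

To obtain $L_j$ from $L_{j-b}$ we sweep from left to right. The \emph{front} at column $x$ consists
of the values of the replay of $L_{j-b}$ in rows $j-b,\ldots,j$, followed by the true values in rows
$j+1,\ldots,j+b$. At $x=I_0$ it is part of the input. We repeat the following operation until
$x=I_0+W$.

\begin{operation}\label{op}\rm (Advancing the front)
\begin{tabbing}
\ \ \ \ \ \= Output:\ \ \=\+\kill
Input: \> a column $x$ of the slab, and the front at $x$;\\
\> the types of rows $j-b+1,\ldots,j+b$;\\
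\> the first $4b$ seeds of $L_{j-b}$ that end after $x$, or all of them if there are fewer.\\
Output: \> a column $y>x$, and the front at $y$;\\
\> a faithful list of at most $2b$ seeds for $(x,y]$ at row $j$;\\
\> the number of input seeds that end at or before $y$.
\end{tabbing}
\end{operation}

The output is defined as follows. Let $z$ be the last column of the last input seed if there are
$4b$ input seeds, and let $z=I_0+W$ otherwise. The input determines the replay of $L_{j-b}$ on
$(x,z]$. This replay is true on row $j$, so the input also determines all true values in
$[x,z]\times[j,j+b]$. Let $y$ be the largest column in $(x,z]$ for which $(x,y]$ has a faithful list
of at most $2b$ seeds at row $j$, and return such a list. The column $x+1$ always qualifies.

The input and the output have $O(b\log B)$ bits. Given the slab, the output can be found in
$W^{O(b)}$ time by trying all lists. For small enough $\eps$, the whole table for a slab is thus built
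in $O(\sqrt n)$ time, and a call takes constant time. We let $L_j$ be the concatenation of the
returned lists.

Let $N_j$ be the number of calls that produce $L_j$. Every call except the last is of one of two
kinds. If $y=z$, the call uses up $4b$ seeds of $L_{j-b}$. If $y<z$, then $(x,y+1]$ has no faithful
list of at most $2b$ seeds. By~\eqref{eq:window} its weight exceeds $b-1$, so $(x,y]$ has weight more than
$b-2\ge b/2$. The windows $(x,y]$ are disjoint, hence
\[
 N_j\le 1+\frac{|L_{j-b}|}{4b}+\frac2b\sum_iw_j(i),\qquad |L_j|\le 2bN_j .
\]
Summing over $j$ gives $\sum_jN_j\le B/b+W/(4b)+\frac12\sum_jN_j+2w/b$. Therefore
\begin{equation}\label{eq:total}
 \sum_jN_j=O((W+w)/b),\qquad \sum_j|L_j|=O(W+w).
\end{equation}
The final fronts contain the true values on the right side of the block; for the lowest $b$ rows,
note that the replay of $L_{J_0}$ is exact. The top side is obtained by replaying $L_{J_0+B-b}$
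directly, in $O(Wb)$ time.
\end{proof}

\section{Discrete Fr\'echet Distance Decision Algorithm}\label{sec:disc}

Let $D_{i,j}=0$ if $(i,j)$ is reachable and $D_{i,j}=\infty$ otherwise. This is~\eqref{eq:dp},
where the maps at $(i,j)$ are the identity if $(i,j)$ is free and the constant $\infty$ if not.
The type of row $j$ tells which of the balls of radius $r$ around $p_{I_0},\ldots,p_{I_0+W}$ contain
$q_j$. Point location finds it in $O(\log W)$ time, so every block is encoded.

Call a supported point a \emph{switch} if exactly one of it and the preceding supported point of
its row is reachable. Row $j$ has $\Lambda_j$ switches.

\begin{lemma}\label{lem:discwindow}
If row $j+b$ has $\lambda$ switches in the window $(x,y]$, then this window has a faithful list at
row $j$ with at most $b+1+\lambda/2$ seeds.
\end{lemma}

\begin{proof}
The \emph{exits} are the points of row $j+b$ in the window, from left to right, followed by
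$(y,j+b-1),\ldots,(y,j+1)$. For $u\in(x,y]$, let $E(u)$ be the set of exits at which a monotone path
from $(u,j)$ can end, if all its points after the first are free and above row $j$.

The grid with its diagonals is a plane graph. So if $u<u'$, $e\in E(u)$, $e'\in E(u')$ and $e'\le e$,
the two paths share a grid point above row $j$. Exchanging their tails shows:
\begin{equation}\label{eq:cross}
 u<u',\quad e\in E(u),\quad e'\in E(u'),\quad e'\le e
 \quad\Longrightarrow\quad e'\in E(u)\ \text{ and }\ e\in E(u').
\end{equation}

Call $u$ \emph{safe} if every exit in $E(u)$ is reachable. Call $u$ \emph{useful} if $(u,j)$ is
reachable and $E(u)\ne\emptyset$. If $(u,j)$ is reachable, then $u$ is safe. Put two consecutive
useful columns in the same group if all columns between them are safe. For each group, create one
seed of value $0$ from its first column to its last. If $(y,j)$ is reachable and not yet covered,
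add it as a further seed.

This list is faithful. Every covered column is safe, so the replay gives the value $0$ only to
reachable exits. Conversely, a free path to a reachable exit enters $(x,y]\times(j,j+b]$ either from
column $x$ or from a useful column, and the replay follows it. Finally, column $y$ is covered exactly
when $(y,j)$ is reachable.

Suppose there are $k\ge1$ groups. Choose a useful column $a_t$ in each group and an unsafe column
$c_t$ between groups $t$ and $t+1$. Choose $e_t\in E(a_t)$ and an unreachable $f_t\in E(c_t)$.
Since $f_t$ belongs to neither $E(a_t)$ nor $E(a_{t+1})$, \eqref{eq:cross} gives $e_t<f_t<e_{t+1}$.
We have found $2k-1$ exits that alternate between reachable and unreachable. Those on row $j+b$ are
supported, so there are at most $\lambda+1$ of them. There are at most $b-1$ others.
Hence $2k-1\le\lambda+b$, and the list has at most $k+1\le b+1+\lambda/2$ seeds.
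\end{proof}

Apply Lemma~\ref{lem:engine} with $w_j(i)=1/2$ if $(i,j+b)$ is a switch, and $w_j(i)=0$ otherwise.
The weights of all blocks sum to at most $\Lambda/2$.

\begin{theorem}\label{thm:disc}
In any constant dimension, the discrete Fr\'echet decision problem has a deterministic algorithm
with running time $O(n^2/\log^{C+1}n+(\Lambda/\log n)\log\log n)$.
\end{theorem}

\paragraph{Bounding $\Lambda$.}
A single simple row limits the number of alternations at the next checkpoint.

\begin{lemma}\label{lem:chi}
In both the discrete and the continuous problem, $\Lambda_j\le2\chi_{j'}(r)$ whenever
$j-b<j'\le j$. Consequently $\Lambda\le2\chi(r)$.
\end{lemma}

\begin{proof}
Assume $\Lambda_j>0$. Row $j$ has supported points $e_1<f_1<e_2<\cdots<e_k$ with $k\ge\Lambda_j/2$,
where the $e_t$ are reachable and the $f_t$ are not. Let $a_t$ be the last point of height $j'$ on a
free path from the origin to $e_t$. Let $c_t$ be the last point of height $j'$ on a path that
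supports $f_t$. No point of the latter path is reachable, so it is disjoint from all the former
paths. Disjoint curves across the strip between heights $j'$ and $j$ keep their order, so
$a_t<c_t<a_{t+1}$. If $a_t$ and $a_{t+1}$ were in the same maximal free interval of row $j'$, then
$c_t$ would be reachable from $a_t$. Hence row $j'$ has at least $k$ maximal free intervals, that is,
$\chi_{j'}(r)\ge k$.
\end{proof}

\section{Discrete Fr\'echet Distance Algorithm}\label{sec:exact}

We now allow more than two values in~\eqref{eq:dp}. For every $(i,j)$ with $i,j\ge1$ and
$D_{i,j}\ne\infty$, choose a \emph{parent}: a predecessor that attains the minimum.
Let $j$ be a checkpoint. From every point of row $j+b$ with value other than $\infty$, follow parents
until row $j$ or column $0$ is reached. The points of row $j$ at which these chains stop are the
\emph{hubs} of row $j$.

\begin{lemma}\label{lem:hubs}
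If row $j$ has $k$ hubs in the window $(x,y]$, then this window has a faithful list at row $j$ with at
most $k+b$ seeds.
\end{lemma}

\begin{proof}
From every exit with value other than $\infty$, follow parents until row $j$ or column $x$ is
reached. For each end point $(u,j)$ with $u>x$, create the seed $(u,u,D_{u,j})$. Do the same for
$u=y$. Exits on row $j+b$ contribute only hubs, and there are $b-1$ other exits. This gives at most
$k+b$ seeds. We have $g\ge D$ on row $j$, so by monotonicity the replay is nowhere below the true
values. By induction along each chain, it equals the true values on that chain. So it is true at every
exit.
\end{proof}

Thus Lemma~\ref{lem:engine} applies with weight $1$ on the hubs, for any choice of parents.

\paragraph{DP for a Short Interval.}
The distance $r^*$ is the value $D_{n,n}$ of~\eqref{eq:dp} with
$\varphi_{i,j}(s)=\max\{s,\|p_i-q_j\|\}$, where row $0$ and column $0$ hold prefix maxima of the
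distances. Let $(r^-,r^+)$ be an interval that contains $O(n^2/W^2)$ of the pairwise distances.
Following~\cite{CH}, replace each distance that is at most $r^-$ by $-\infty$, and each distance that
is at least $r^+$ by $\infty$. This replacement commutes with minimum and maximum, so the resulting
table $\DD$ is obtained from $D$ by the same replacement.

Let the type of row $j$ record how each distance $\|p_i-q_j\|$ in the slab compares with $r^-$ and
with $r^+$. The types reveal whether a block contains a distance in $(r^-,r^+)$. There are
$O(n^2/W^2)$ such blocks, and the ordinary DP processes them in $O(n^2B/W)$ total time.
In any other block, each map is the identity or the constant $\infty$. Replacing the boundary values
by their ranks encodes the block in $O(W\log W)$ time.

Chains that lead to different hubs of row $j$ are disjoint. Each of them meets every row
$j'\in(j,j+b]$ in a point whose distance is less than $r^+$. So the total number of hubs is at most
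$\mu(r^-)+O(n^2/W^2)$. By Lemmas~\ref{lem:engine} and~\ref{lem:hubs}, we obtain $\DD_{n,n}$ in time
\begin{equation}\label{eq:clamp}
 O\bigl(n^2/\log^{C+1}n+\mu(r^-)/b\bigr).
\end{equation}

\paragraph{Finding the Interval.}
We must avoid running the decision algorithm at a radius whose parameter is much larger than
$\mu(r^*)$. Fortunately $\mu(r)$ is cheap to evaluate. The type of a row determines its number of free
points in a slab, so $O((n^2/W)\log W)$ time suffices.

Let $\rho_0=-\infty$, and for $t=1,\ldots,W^2$ let $\rho_t$ be the pairwise distance of rank
$\lceil t(n+1)^2/W^2\rceil$. We obtain these values on demand by distance selection.
Start with the budget $T=n^2/B$ and repeat the following phase.
\begin{enumerate}
\item By binary search, find the last $t$ such that $\mu(\rho_t)\le T$ and $\rho_t<r^*$.
This condition is monotone in $t$, true for $t=0$ and false for $t=W^2$. Call the decision algorithm
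only when its first part holds. Set $r^-=\rho_t$ and $r^+=\rho_{t+1}$.
\item Compute $\DD_{n,n}$. If it is not $\infty$, return it.
\item Otherwise $r^*\ge r^+$. If $\mu(r^+)\le T$, return $r^+$. If not, double $T$.
\end{enumerate}
The value returned in Step~2 is $r^*$, since $r^->r^*$ and $r^-=r^*$ are both excluded by Step~1.
The value returned in Step~3 is $r^*$ as well, because $r^+$ fails the condition of Step~1 and so
$r^+\ge r^*$. The budget is doubled only when $\mu(r^*)\ge\mu(r^+)>T$. Hence there are $O(\log B)$
phases, and the last budget is at most $\max\{n^2/B,2\mu(r^*)\}$.

A phase makes $O(\log B)$ decision calls. Each has $\Lambda\le2\chi(\rho_t)\le2\mu(\rho_t)\le2T$.
Summing the bounds of Theorem~\ref{thm:disc} and~\eqref{eq:clamp} over the phases gives the result.

\begin{theorem}\label{thm:exact}
In any constant dimension, the discrete Fr\'echet distance $r^*$ can be computed deterministically in
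$O(n^2/\log^Cn+(\mu(r^*)/\log n)\log^2\log n)$ time. If $M$ vertex pairs are within distance $r^*$,
this is $O(n^2/\log^Cn+(M/\log^2n)\log^3\log n)$.
\end{theorem}

\paragraph{Edit Distance and LCS.}
For two strings, let the maps in~\eqref{eq:dp} add $1$ on horizontal and vertical steps.
On a diagonal step they add $0$ if the letters match. On a mismatch they add $1$ for edit distance, or
$2$ for LCS; in the latter case $D_{n,n}$ is $2n$ minus twice the LCS length.
Adjacent true values differ by at most $1$. To encode a block, we subtract its corner value and
treat every value above $2W$ as $\infty$. This leaves the recurrence for the true values intact.
The type of a row is the first position of its letter in the slab, if there is one, and is found by
binary search. Lemmas~\ref{lem:engine} and~\ref{lem:hubs} now apply.

\begin{theorem}\label{thm:edit}
The edit distance and the LCS length of two strings of length $n$ over an ordered alphabet can be
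computed deterministically in $O(n^2/\log^Cn+(\Gamma/\log n)\log\log n)$ time. Here $\Gamma=O(n^2/b)$
is the least total number of hubs over all choices of parents in the respective DP.
\end{theorem}

\section{Continuous Fr\'echet Distance Decision Algorithm}\label{sec:cont}

Let \emph{cell} $(i,j)$ be the square $[i-1,i]\times[j-1,j]$; column $i$ now means a column of cells.
The free part of a cell is convex. The free part of a grid edge is an interval, called its
\emph{door}. Write $[h^-_{i,j},h^+_{i,j}]$ for the door on the top edge of cell $(i,j)$.
Let $h_{i,j}$ be the least $x$-coordinate of a reachable point on that edge. Let $v_{i,j}$ be the least
$y$-coordinate of a reachable point on the right edge. Either is $\infty$ if there is no such point.
The recurrence of Alt and Godau~\cite{AG} sets $h_{i,j}=\infty$ if the door is empty, and otherwise
\begin{equation}\label{eq:ag}
 h_{i,j}=\begin{cases}
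 h^-_{i,j}&\text{if }v_{i-1,j}\ne\infty,\\
 \max\{h_{i,j-1},h^-_{i,j}\}&\text{if }v_{i-1,j}=\infty\text{ and }h_{i,j-1}\le h^+_{i,j},\\
 \infty&\text{in all other cases.}
 \end{cases}
\end{equation}
The rule for $v_{i,j}$ is symmetric.

\subsection{Seeds on Doors}

A seed at row $j$ is now a triple $(u,u',s)$ with $s=h_{u,j}\ne\infty$. It sets $g(u)=s$.
In the remaining columns $u<i\le u'$ it opens the whole door: $g(i)=h^-_{i,j}$, or $\infty$ if the door
is empty. The replay on $(x,y]$ starts from $g$ and the true values $v_{x,j+1},\ldots,v_{x,j+b}$.
A list is faithful if the replay reproduces $h_{i,j+b}$ for all $i\in(x,y]$, as well as
$v_{y,j+1},\ldots,v_{y,j+b}$. Faithful lists concatenate as before.

To define switches on a checkpoint row, go through its edges from left to right. For each edge, write
``unreachable'' if it has an unreachable supported point, and then ``reachable'' if it has a reachable
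supported point. A switch is an entry that differs from the preceding one. The reachable points of a
door form a suffix of it, so row $j$ has at most $\Lambda_j$ switches. Each column has at most two.

\begin{lemma}\label{lem:contwindow}
Lemma~\ref{lem:discwindow} also holds for the continuous problem.
\end{lemma}

\begin{proof}
Treat points on different grid edges as distinct, even if they coincide at a corner.
A \emph{chord} is a monotone segment from a door point on the left or bottom edge of a cell to a door
point on its top or right edge. By convexity, a sequence of chords is a free path.
On each edge, the recurrence computes the first point to which a sequence of chords leads from the given
sources. The \emph{exits} are the door points on the top of the window from left to right, followed by
those on its right side from top to bottom. For a door point $u$ on the bottom of the window, let $E(u)$
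be the set of exits to which a sequence of chords leads from $u$.

Property~\eqref{eq:cross} holds again. To see this, shrink every grid edge to its middle half and redraw
the chords. A pair of door points spans a chord after this change exactly when it did before, and no chord
passes through a corner. Two sequences whose ends are in opposite orders must meet. If they meet on an
edge, exchange their tails there. Otherwise two chords $aa'$ and $cc'$ cross inside a cell. Then $ac'$ and
$ca'$ are monotone, so they are chords, and again we can exchange tails.

Call $u$ \emph{safe} if all of $E(u)$ is reachable. Reachable points are safe. If $h_{i,j}\ne\infty$,
let $u_i$ be the first reachable point on the bottom edge of column $i$. Call the column \emph{useful} if
$E(u_i)\ne\emptyset$. Every later point $u$ of the same door has $E(u)\subseteq E(u_i)$. Put consecutive
useful columns $i<i'$ in the same group if all door points between $u_i$ and $u_{i'}$ are safe, and create
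one seed for each group.

All sources of this list are safe, so the replay reaches only reachable exits. Every reachable exit is the
end of a sequence of chords from a reachable point on the left side, or from $u_i$ for a useful column $i$.
So the list is faithful. As in Lemma~\ref{lem:discwindow}, $k$ groups yield $2k-1$ exits that alternate
between reachable and unreachable. At most $\lambda+1$ of them are on the top, and at most two are on each of
the $b$ edges of the right side. Hence $k\le b+1+\lambda/2$.
\end{proof}

It remains to implement Operation~\ref{op} for the recurrence~\eqref{eq:ag}.

\subsection{Encoding Doors and Reaches}

For a fixed slab we use three kinds of types. All orders below include ties and the information which doors
are empty.
\begin{itemize}
\item The \emph{row type} of $j$ is the order of the endpoints of the $W+1$ vertical doors between heights
$j-1$ and $j$. It depends on $(q_{j-1},q_j)$.
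\item The \emph{pair type} of $(j,j')$ gives, for every column of the slab, the order of the endpoints of its
two horizontal doors at heights $j$ and $j'$. It depends on $(q_j,q_{j'})$.
\item The \emph{joint type} of a checkpoint $j$ is the tuple of all row types and pair types between heights
$j-b$ and $j+b$.
\end{itemize}
The first two are membership patterns of a point of $\R^{2d}$ in $W^{O(1)}$ semi-algebraic sets of constant
complexity. They have $O(\log B)$-bit indices, which point location finds in $O(\log B)$ time.
We compute all row types and all $O(B^2)$ pair types of each block.

A joint type is determined by the signs of $W^{O(1)}$ constant-degree polynomials in the $(2b+1)d$ coordinates
of $q_{j-b},\ldots,q_{j+b}$. So a slab has only $W^{O(b)}$ joint types. We number those that occur, using a
balanced search tree on the tuples. This gives $O(b\log B)$-bit indices, at a cost of $O(b^2\log n)$ per
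checkpoint. Since $W=B^3$, all of this takes $O(W)$ time per block.

Inside a block, a finite value $h_{i,j}$ is either a door endpoint of column $i$ in the block or the input value
$h_{i,J_0}$. The same holds in a replay. We \emph{name} a door endpoint by its height relative to $J_0$ and its
sign. If $h_{i,J_0}$ is finite and equals none of these endpoints, we name it by the next larger endpoint, with a
flag meaning ``just below''. Such an endpoint exists, since $h_{i,J_0}<h^+_{i,J_0}$.

To find this name, we obtain the order of the endpoints in column $i$ by point location of $(p_{i-1},p_i)$, in a
structure built for $q_{J_0},\ldots,q_{J_0+B}$, and perform a binary search. Values on vertical edges are named in
the same way, using the row types. Names have $O(\log B)$ bits. Translating all boundary values to names and back
takes $O(W\log B)$ time per block. Names preserve the outcome of every comparison made by the recurrence.

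\subsection{Ranking the Seeds}

The row type lets a table compare any two names on vertical edges of a row. For horizontal edges there is a
difficulty. The name in a seed of $L_{j-b}$ may refer to a height outside $[j-b,j+b]$, about which the joint type
says nothing. The \emph{local rank} of a seed $(u,u',s)$ is the position of $s$ among the door endpoints of column
$u$ at heights $j-b,\ldots,j+b$, including whether it equals one of them. Computing local ranks one at a time would
lose a factor of $b$.

\begin{lemma}\label{lem:rank}
The local ranks of a packed list of $m\le W$ seeds can be computed in $O(Bb+(B+m/b)\log^2B)$ time.
\end{lemma}

\begin{proof}
We use records of $O(\log B)$ bits. A packed list of $m'\le W^{O(1)}$ records can be sorted in
$O((1+m'/b)\log B)$ time, by a mergesort that merges $b$ records per table lookup (cf.~\cite{AH}).
First prepare a packed \emph{directory}. It has one record for each pair of heights $j'\in[J_0,J_0+B]$ and
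$j''\in[j-b,j+b]$, holding their pair type. This takes $O(Bb)$ time.

Run the binary searches of all seeds together. The record of a seed holds the seed and its current search interval.
Each of the $O(\log b)$ rounds has three steps.
\begin{enumerate}
\item A table takes the joint type, the offset $j-J_0$ and $b$ records. It adds to each record the name of the median
endpoint of its search interval.
\item Each record now asks to compare two names in one column, with heights $j'$ and $j''$. Sort the records together
with the directory by $(j',j'')$, placing directory records first among equals. A scan, with one lookup per $b$
records, copies each pair type into the records that follow it and discards the directory records.
\item A table for the slab takes $b$ records, reads the outcome of each comparison from its column, pair type and flag,
and updates its search interval.
\end{enumerate}
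Finally, sort the records by column again. A round takes $O((B+m/b)\log B)$ time. All tables have keys of
$O(b\log B)$ bits, and are built in $O(\sqrt n)$ time per slab for small enough $\eps$.
\end{proof}

The size of the directory depends on the height of the block and not on its width. This is why we use wide blocks.

\subsection{Putting Everything Together}

Run the algorithm of Lemma~\ref{lem:engine}. The front at $x$ now consists of the names on $2b$ vertical edges: the
replayed values below height $j$ and the true values above it. Before computing $L_j$, attach local ranks to $L_{j-b}$
by Lemma~\ref{lem:rank}. In Operation~\ref{op}, replace the types of the rows by the joint type of $j$ and the offset
$j-J_0$.

The input still has $O(b\log B)$ bits, and it decides every comparison between heights $j-b$ and $j+b$ in the columns
$(x,z]$. Indeed, a value on a vertical edge is a door endpoint or a value of the front, and the row type orders these.
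A value on a horizontal edge is a door endpoint at one of these heights, or the value of the seed that starts in its
column. The joint type and the local rank order these. The table can therefore compute the true values and test lists
for faithfulness. Each output seed receives the name of a door endpoint or inherits the name of an input seed.

Let $w_j(i)$ be half the number of switches of row $j+b$ in column $i$. Lemma~\ref{lem:contwindow}
gives~\eqref{eq:window}, so the count~\eqref{eq:total} holds unchanged. A block of weight $w$ costs $O(Wb+w/b)$ for the
sweeps and the final replay. Ranking costs a further $O(B^2\log^2B+((W+w)/b)\log^2B)$. The weights of all blocks sum to
at most $\Lambda/2$.

\begin{theorem}\label{thm:cont}
In any constant dimension, the continuous Fr\'echet decision problem has a deterministic algorithm with running time
$O(n^2/\log^Cn+(\Lambda/\log n)\log^3\log n)$.
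\end{theorem}

\section{Consequences and Limits}\label{sec:limits}

\begin{corollary}\label{cor}
The following hold for both decision problems.
\begin{enumerate}
\item[(a)] The running time is $\Ohat(n^2/\log^Cn+X/\log^2n)$, where $X=\sum_j\chi_j(r)$.
\item[(b)] Take $C=3$. If among any $b$ consecutive vertices of $Q$ there is one with $\chi_j(r)=O(n/\log n)$, the
running time is $\Ohat(n^2/\log^3n)$.
\item[(c)] For all curves, the running time averaged over $r$ in an interval of length $\rho$ is
$\Ohat(n^2/\log^Cn+n\len(P)/(\rho\log^2n))$, where $\len(P)$ is the length of $P$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:disc} and~\ref{thm:cont} with Lemma~\ref{lem:chi}. For (a), a minimum is at most an average,
so $\chi(r)\le X/b$. For (b), $\chi(r)=O(n^2/(b\log n))$. For (c), the function $t\mapsto\|P(t)-q_j\|$ descends to the
level $r$ from above at least $\chi_j(r)-1$ times. Its total variation is at most $\len(P)$, so the average of
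$\chi_j(r)$ is at most $1+\len(P)/\rho$. Now apply (a).
\end{proof}

The inputs in (b) still need $n^{2-o(1)}$ time under the Orthogonal Vectors Hypothesis. Any pair of curves with
$n/\log n$ vertices becomes such an input when their last vertices are repeated.

On the other hand, $\Lambda$ can be as large as $\Theta(n^2/b)$. For the discrete problem on the line, take $r=2$.
Let $P$ repeat the pattern $0,2,1,2$, and let $Q=\langle0,-2,-1,-1,-1,\ldots\rangle$. From row $2$ on, the free points
are exactly those in even columns, and only the columns divisible by $4$ are reachable. This particular input is easy
for other reasons. It does show what an input must contain to make our decision algorithms as slow as the two-log bound:
nearly linearly many long corridors side by side, with reachable and unreachable ones interleaved.
Whether a third log can be shaved on all such inputs remains open.

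\end{document}
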